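\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{parskip}
\usepackage{titlesec}
\titleformat{\section}{\centering\scshape}{\thesection.}{0.8em}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{0.5em}{}[.]

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\vH}{v\mathcal H}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\title{\large\bfseries A short proof that a virtually nilpotent group\\
has a non-$D$-finite Green series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodart proved that an index-two extension of the Heisenberg group has a Green
series which is not $D$-finite. We give a short elementary proof. A formal
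logarithm turns the series into the generating function of Pillai's gcd-sum
function modulo $8$, and this function is incompatible with any polynomial
recurrence.
\end{abstract}

Let $S$ be a finite generating multiset of a group $G$, and let $c_n$ count the
words of length $n$ over $S$ which evaluate to the identity $e$, repeated
generators being treated as different letters. The \emph{Green series}, or
cogrowth series, of $(G,S)$ is
\[ \Gamma(z)=\sum_{n\ge0}c_nz^n. \]
Whether $\Gamma$ is $D$-finite has been decided in several cases.
\begin{itemize}
\item It is $D$-finite when $G$ is virtually $F_m\times\Z^n$ \cite{Bishop}, and
for the presentations
$\langle a_1,\dots,a_k\mid a_1^{p_1}=\dots=a_k^{p_k}\rangle$ \cite{AER}.
\item It is not $D$-finite for amenable groups of superpolynomial growth
\cite{BM}, nor for a suitable generating multiset of $\mathrm{SL}_4(\Z)$
\cite{GP}.
\end{itemize}
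For groups of polynomial growth, an undecidability theorem of Pak and Soukup
\cite{PS} suggested that $D$-finiteness could fail as well. Bodart confirmed
this using the following group of Bishop and Elder \cite{BE}:
\[ \vH=H_3(\Z)\rtimes C_2
=\langle x,y,t\mid [x,[x,y]]=[y,[x,y]]=t^2=e,\ txt=y\rangle. \]

\begin{thm}[Bodart \cite{Bodart}]\label{thm:main}
Let $S$ consist of $x$, $x^{-1}$ and eight copies of $t$. Then the Green series
of $(\vH,S)$ is not $D$-finite.
\end{thm}

This note gives a simpler proof. We keep the strategy of \cite{Bodart}, the only
earlier proof we know of. Divisibility by powers of $2$ isolates the words with
six $t$'s, these produce a multiplicative function, and a congruence argument in
the spirit of Garrabrant and Pak \cite{GP} rules out a recurrence. Three things
change.
\begin{itemize}
\item We work with $\sum c_nz^n/n$. One factorization in the group ring then
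replaces the cogrowth formula, the use of context-free languages, and the
bookkeeping of starting points and tails.
\item We count the words with six $t$'s exactly, as pairs of parallel vectors in
a plane lattice. No classification of shapes or of their symmetries is needed.
\item We reduce a recurrence to one linear congruence, and contradict it by
changing one term. This replaces both theorems on subword complexity used in
\cite{Bodart}.
\end{itemize}
The proof quotes only elementary number theory and the standard closure
properties of $D$-finite series.

\section{$D$-finite series}

\begin{defi}
A series $\sum f_nz^n\in\Q[[z]]$ is \emph{$D$-finite} if there are
$A_0,\dots,A_r\in\Z[X]$, with $A_r\neq0$, such that
$A_0(n)f_n+\dots+A_r(n)f_{n+r}=0$ for all large $n$.
\end{defi}

The $D$-finite series form a ring which contains the rational series, and is
closed under substitution of a rational series with no constant term
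\cite[Theorems 2.1, 2.3, 2.7]{Stanley}. It is clear from the definition that one
may also shift the coefficients, or replace $f_n$ by $f_n/n$ for $n\ge1$. In
particular, $\log(1+z^2)$ is $D$-finite.

Write $\N=\{0,1,2,\dots\}$, and let $\Z_{(2)}$ be the ring of rationals with odd
denominator. The next lemma is a variant of the parity obstruction of \cite{GP}.

\begin{lemma}\label{lem:congruence}
Let $\sum f_nz^n\in\Z_{(2)}[[z]]$ be $D$-finite, and let $E\subseteq\N$ be an
infinite arithmetic progression. There are a finite set $I\subset E$, integers
$(\lambda_i)_{i\in I}$ not all even, and a power $M>1$ of $2$, such that
\[ \sum_{i\in I}\lambda_if_{n+i}\equiv0\pmod 8\qquad\text{for all }n\in M\N. \]
\end{lemma}

\begin{proof}
For large $n$, the recurrence expresses each shift $f_{n+i}$ as a combination of
$f_n,\dots,f_{n+r-1}$ with coefficients in $\Q(n)$. Hence, for any $I\subset E$
of size $r+1$, there are $B_i\in\Z[X]$, not all zero, such that
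\[ \sum_{i\in I}B_i(n)f_{n+i}=0 \]
for all large $n$. After translating $I$ inside $E$, and the variable of the
$B_i$ accordingly, we may assume that this holds for all $n\ge0$ and that some
$B_i(0)$ is nonzero. Let $g$ be the largest power of $2$ dividing all the
$B_i(0)$, and put $\lambda_i=B_i(0)/g$ and $M=8g$. For $n\in M\N$ we have
$B_i(n)/g\equiv\lambda_i\pmod 8$, so it suffices to divide the relation by $g$.
\end{proof}

\section{A multiplicative sequence modulo $8$}

\begin{defi}
\emph{Pillai's function} \cite{Pillai}, also known as the gcd-sum function, is
\[ P(n)=\sum_{d\mid n}\varphi(d)\,\frac nd, \]
where $\varphi$ is Euler's totient.
\end{defi}

As a Dirichlet convolution of multiplicative functions, $P$ is multiplicative.
We need three facts about its values.
\begin{itemize}
\item[(a)] If $n$ is odd, then $P(n)$ is odd, since $\varphi(d)$ is even for
$d\ge3$.
\item[(b)] If $s\equiv1\pmod4$ is squarefree, then $P(s)\equiv1\pmod8$. Indeed,
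a prime $\ell\mid s$ contributes the factor $2\ell-1$, which is $1$ or $5$
modulo $8$ according as $\ell$ is $1$ or $3$ modulo $4$. The second case occurs
an even number of times.
\item[(c)] If $p\equiv3\pmod4$ is prime, then $P(p^2)=3p^2-2p\equiv5\pmod8$.
\end{itemize}

We combine these with the classical sieve for squarefree numbers (compare
\cite{Mirsky} and \cite[\S2]{Bodart}), of which a union bound is enough here.

\begin{prop}\label{prop:pillai}
If $F\in\Z_{(2)}[[q]]$ satisfies $F\equiv\sum_{n\ge1}P(n)q^{2n}\pmod8$, then $F$
is not $D$-finite.
\end{prop}

\begin{proof}
Suppose it is. Apply Lemma \ref{lem:congruence} with $E=2+4\N$ and halve the
indices. This gives a finite set $I$ of odd positive integers and a relation
\begin{equation}\label{eq:relation}
\sum_{i\in I}\lambda_iP(n+i)\equiv0\pmod8\qquad\text{for all }n\in M\N,
\end{equation}
in which some $\lambda_j$ is odd. We look for an $n$ at which only the $j$-th
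term differs from its value at $n=0$.

Put $L=\max I$ and $N=M\cdot(4L)!$, and choose a prime $p\equiv3\pmod4$ not
dividing $N$. The integers $n\ge0$ such that
\[ n\equiv0\pmod{N^2}\qquad\text{and}\qquad n+j\equiv p^2\pmod{p^3} \]
form an arithmetic progression of difference $N^2p^3$. For such $n$, write
\[ n+j=j\,p^2s_j\qquad\text{and}\qquad n+i=i\,s_i\quad(i\in I,\ i\ne j). \]
Each $(n+i)/i$ is an integer congruent to $1$ modulo $N$. As $p>L$, the prime
$p$ divides no $n+i$ with $i\ne j$. So all the $s_i$, including $s_j$, are
integers coprime to $Np$ and congruent to $1$ modulo $4$.

Consider the first $X$ terms $n$ of the progression. If $\ell$ is prime and
$\ell^2\mid s_i$, then $\ell\nmid Np$, so $\ell>4L$; also $\ell=O(\sqrt X)$. For
each such $\ell$ and each $i$, at most $X/\ell^2+1$ terms satisfy
$\ell^2\mid n+i$. Thus the number of terms for which some $s_i$ is not
squarefree is at most
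\[ L\sum_{\ell>4L}\frac X{\ell^2}+O(\sqrt X)\le\frac X4+O(\sqrt X). \]
Taking $X$ large, we find an $n$ for which every $s_i$ is squarefree. By
multiplicativity, (b) and (c),
\[ P(n+j)\equiv5P(j)\quad\text{and}\quad P(n+i)\equiv P(i)\ \ (i\ne j)\pmod8. \]
Subtracting \eqref{eq:relation} at $0$ from \eqref{eq:relation} at $n$ leaves
$4\lambda_jP(j)\equiv0\pmod8$, which contradicts (a).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Trivial words in $H_3(\Z)$}
In the usual model of $H_3(\Z)$ by unitriangular matrices,
\[ x^{a_1}y^{b_1}\cdots x^{a_k}y^{b_k}=
\begin{pmatrix}1&\sum_i a_i&\sum_{i\le j}a_ib_j\\0&1&\sum_j b_j\\0&0&1\end{pmatrix}. \]
This product is therefore trivial exactly when
\begin{equation}\label{eq:trivial}
\sum_i a_i=\sum_j b_j=\sum_{i\le j}a_ib_j=0.
\end{equation}
Write $\|a\|=\sum_i|a_i|$, and let
\[ W_k=\sum q^{\|a\|+\|b\|}\in\Z[[q]], \]
the sum running over the solutions $(a,b)\in\Z^k\times\Z^k$ of
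\eqref{eq:trivial}.

\subsection{Reduction to the series $W_k$}
The substitution below is that of the cogrowth formula \cite{Bartholdi}, as used
in \cite{Bodart}. Taking the trace of a logarithm is a standard device for zeta
functions of graphs and of group ring elements \cite{Bass,KR}.

\begin{lemma}\label{lem:log}
With $z=\dfrac q{1+q^2}$ and $u=\dfrac{8q}{1-q^2}$, we have
\[ \sum_{n\ge1}\frac{c_n}n\,z^n-\log(1+q^2)=\sum_{k\ge1}\frac{u^{2k}}{2k}\,W_k. \]
\end{lemma}

\begin{proof}
Let $R=\Q[\vH][[q]]$, and let $\tau\colon R\to\Q[[q]]$ extract the coefficient
of $e$, so that $\tau(UV)=\tau(VU)$. For $U\in1+qR$, put
\[ T(U)=-\tau(\log U)=\sum_{n\ge1}\frac1n\,\tau\big((1-U)^n\big). \]
Differentiating in $q$ gives $T(U)'=-\tau(U^{-1}U')$. Hence $T(UV)$ and
$T(U)+T(V)$ have the same derivative. Both vanish at $q=0$, so they are equal.

Let $\Delta=x+x^{-1}+8t$, so that $c_n=\tau(\Delta^n)$, and let
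$K=\sum_{a\in\Z}q^{|a|}x^a$. Summing two geometric series shows that
$(1-qx)(1-qx^{-1})K=1-q^2$. Therefore
\begin{align*}
(1+q^2)(1-z\Delta)&=(1-qx)(1-qx^{-1})-8qt\\
&=(1-qx)(1-qx^{-1})(1-uKt).
\end{align*}
Apply $T$. Since $x$ has infinite order, $T(1-qx^{\pm1})=0$, and we get
\[ \sum_{n\ge1}\frac{c_n}n\,z^n-\log(1+q^2)
=\sum_{n\ge1}\frac{u^n}n\,\tau\big((Kt)^n\big). \]
For odd $n$, the element $(Kt)^n$ is supported on the coset $H_3(\Z)t$ and
contributes nothing. Finally $(Kt)^2=\sum_{a,b\in\Z}q^{|a|+|b|}x^ay^b$, so
$\tau\big((Kt)^{2k}\big)=W_k$.
\end{proof}

\subsection{Counting words with few $t$'s}
Clearly $W_1=1$. For $k=2$, the solutions of \eqref{eq:trivial} are $a=(r,-r)$
and $b=(s,-s)$ with $rs=0$, so $W_2=1+4q^2/(1-q^2)$. For any $k$, the involution
$(a,b)\mapsto(-a,-b)$ pairs off the nonzero solutions, so $W_k\equiv1\pmod2$.

\begin{lemma}\label{lem:W3}
$W_3=1+12\sum_{n\ge1}P(n)q^{2n}$.
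\end{lemma}

\begin{proof}
Let $\Lambda=\{v\in\Z^3\mid v_1+v_2+v_3=0\}$. For $a,b\in\Lambda$ we have
\[ \sum_{i\le j}a_ib_j=a_1b_1+(a_1+a_2)b_2=a_1b_1-a_3b_2. \]
A vector of $\Lambda$ is determined by its first and last coordinates. So
\eqref{eq:trivial} says that $(a_1,a_2,a_3)$ and $(b_2,b_3,b_1)$ are linearly
dependent vectors of $\Lambda$. Apart from $(0,0)$, such a pair can be written
in exactly two ways as $(rv,sv)$, with $v\in\Lambda$ primitive and
$(r,s)\in\Z^2\setminus\{0\}$. Its total norm is $(|r|+|s|)\,\|v\|$.

Norms in $\Lambda$ are even. The vectors of norm $2d>0$ form a hexagon, listed
without repetition by the cyclic shifts of $\pm(i,d-i,-d)$ for $1\le i\le d$.
Thus $6\varphi(d)$ of them are primitive. For $d\mid n$, there are $4n/d$ pairs
$(r,s)$ with $|r|+|s|=n/d$. The coefficient of $q^{2n}$ is therefore
\[ \frac12\sum_{d\mid n}6\varphi(d)\cdot\frac{4n}d=12P(n).\qedhere \]
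\end{proof}

\subsection{Conclusion}
Suppose that $\Gamma$ is $D$-finite. By Lemma \ref{lem:log} and the closure
properties, so is $\sum_{k\ge1}u^{2k}W_k/(2k)$. Subtract the rational series
$u^2/2+u^4W_2/4+u^6/6+u^8/8$ and divide by $2u^6$. (This division is a
multiplication by a polynomial followed by a shift.) We obtain the $D$-finite
series
\begin{equation}\label{eq:F}
F=\frac{W_3-1}{12}+\frac{u^2}{16}\,(W_4-1)+\sum_{k\ge5}\frac{u^{2k-6}}{4k}\,W_k.
\end{equation}
Since $u\in8q\Z[[q]]$ and $W_4\equiv1\pmod2$, the middle term lies in
$8\Z[[q]]$. For $k\ge5$, the $2$-adic valuation of $8^{2k-6}/(4k)$ is at least
$6k-20-\log_2k>3$, so the last sum lies in $8\Z_{(2)}[[q]]$. By Lemma
\ref{lem:W3}, we have $F\in\Z_{(2)}[[q]]$ and
\[ F\equiv\sum_{n\ge1}P(n)q^{2n}\pmod8. \]
This contradicts Proposition \ref{prop:pillai}.\qed

\section{Final remarks}

\subsection{Relation with the original count}
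Bodart counts, modulo $8$, the positive solutions of $a+b+c+d=n$ and $ab=cd$. In
a solution, $(a,c)$ and $(d,b)$ are positive multiples of one primitive vector.
Sorting by the coordinate sum $h$ of that vector gives the exact number
\[ \sum_{h\mid n,\ h\ge2}\varphi(h)\Big(\frac nh-1\Big)=P(n)-2n+1. \]
So the two proofs rest on the same arithmetic obstruction.

\subsection{Other multiplicities}
Theorem \ref{thm:main} remains true with $m$ copies of $t$, for any positive
integer $m\notin\{1,2,4\}$. Take $u=mq/(1-q^2)$ in Lemma \ref{lem:log} and in
\eqref{eq:F}. If $8\mid m$, nothing else changes.

Otherwise $m$ has an odd prime factor $p$. As $k<p^{2k-6}$ for $k\ge4$, we have
$F\equiv\sum P(n)q^{2n}\pmod p$ in $\Z_{(p)}[[q]]$. Lemma \ref{lem:congruence}
and its proof hold with $p$ in place of both $2$ and $8$. If $F$ were
$D$-finite, the choice $E=2+2p\N$ would give \eqref{eq:relation} modulo $p$,
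with $I\subset1+p\N$, with $M>1$ a power of $p$, and with $p\nmid\lambda_j$ for
some $j$. By Dirichlet's theorem on primes in arithmetic progressions, choose
distinct primes $\ell_i>\max I$ with $2\ell_i\equiv1\pmod p$, for
$i\in I\setminus\{j\}$. The conditions $M\mid n$ and
$n+i\equiv\ell_i\pmod{\ell_i^2}$ put $n+j$ in an invertible residue class, so we
may also take $n+j$ prime. Then $p$ divides $P(n+i)$ for $i\ne j$, while
$P(n+j)=2(n+j)-1\equiv1\pmod p$, a contradiction.

We make no claim for $m=1,2,4$.

\end{document}
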